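\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Fs}{\mathrm{F}^*}
\newcommand{\Lie}{\mathcal{L}}

\title{Finite groups with few blocks or few real $2$-blocks
\thanks{\textbf{2020 MR Subject Classification}\,\, Primary 20C20, 20C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
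Harris determined the finite groups with one $p$-block, and Zeng and Jiang those with one real $2$-block. We describe the groups with an arbitrary number $k$ of blocks. Let $C$ be the centralizer in $G$ of $\OO_p(G)$ and of the components that are of Lie type in characteristic $p$ or occur in Harris' theorem. If $G$ has at most $k$ $p$-blocks, then $C$ has a solvable normal subgroup whose index and derived length are bounded in terms of $k$ alone, and the number of $p$-regular classes of $G$ in $C$ is bounded in terms of $k$ and $p$. A parallel theorem holds for real $2$-blocks. We deduce a converse to Brauer's upper bound for the number of blocks. We also show that the analogue for $p$-blocks of Landau's finiteness theorem holds if and only if, for each $u$, there are only finitely many primes $up^a+1$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime. The number of $p$-blocks of a finite group $G$ is one of the first invariants of its group algebra in characteristic $p$, and one would like to know what it says about $G$. If $p\nmid|G|$, this number is the class number, and by Landau's theorem \cite{La} only finitely many groups share a given value. In general, Robinson \cite{Ro} expressed it through ranks of matrices, in answer to Brauer's Problem 19. To our knowledge, structure theorems have been obtained only for the smallest values. Harris \cite{Ha} determined the groups with one $p$-block. Liu and Willems \cite{LW} treated two $p$-blocks when $p$ is odd, $\OO_p(G)=1$ and $G$ has a component.

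A block is \emph{real} if complex conjugation permutes its irreducible characters. Prompted by a question of Gow and Murray, McHugh and Schaeffer Fry \cite{MS} found the quasi-simple groups with one real $2$-block. Zeng and Jiang \cite{ZJ} then did the same for all finite groups. In this paper we solve both problems, up to bounded data, for any number of blocks.

The \emph{type} of a component $K$ of $G$ is the simple group $K/\ZZ(K)$. Let $\Lie_p$ be the class of simple groups $\mathbf{G}^F/\ZZ(\mathbf{G}^F)$, where $\mathbf G$ is a simply connected simple algebraic group in characteristic $p$ and $F$ is a Steinberg endomorphism. Put $\mathcal M_2=\{M_{22},M_{24}\}$ and $\mathcal M_p=\emptyset$ for odd $p$, and put
\[
\mathcal R=\{M_{11},M_{22},M_{23},M_{24},\mathrm{PSL}_3(3),\mathrm{PSU}_3(3)\}.
\]

\begin{mainthm}\label{A}
There are functions $c(k)$ and $c(k,p)$ with the following property. Let $G$ be a finite group with at most $k$ $p$-blocks. Let $L$ be the product of its components of type in $\Lie_p\cup\mathcal M_p$, and set $C=\CC_G(\OO_p(G)L)$.
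\begin{enumerate}[\rm(1)]
\item At most $k-1$ components of $G$ have type outside $\mathcal M_p$. Every component of type outside $\Lie_p$ has order at most $c(k)$.
\item $C$ has a solvable normal subgroup of index and derived length at most $c(k)$.
\item $|C:\OO_{p',p}(C)|\le c(k,p)$, and $C$ contains at most $c(k,p)$ $p$-regular conjugacy classes of $G$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
There is a function $c(k)$ with the following property. Let $G$ be a finite group with at most $k$ real $2$-blocks. Let $L$ be the product of its components of type in $\Lie_2\cup\mathcal R$, and set $C=\CC_{\OO^{2'}(G)}(\OO_2(G)L)$.
\begin{enumerate}[\rm(1)]
\item At most $k-1$ components of $G$ have type outside $\mathcal R$. Every component of type outside $\Lie_2$ has order at most $c(k)$.
\item $C$ has a solvable normal subgroup of index and derived length at most $c(k)$.
\item $|C:\OO_{2',2}(C)|\le c(k)$, and $C$ contains at most $c(k)$ real $2$-regular conjugacy classes of $G$.
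\end{enumerate}
\end{mainthm}

Each ingredient of Theorem \ref{A} is needed. For every finite group $K$, the regular wreath product $\mathsf C_p\wr K$ has one $p$-block, so no composition factor of $G/C$ can be excluded. The simple groups $\mathrm{PSL}_2(p^f)$ have two $p$-blocks. If $V\neq0$ is a finite vector space of characteristic $r\ne p$ and $W$ is a faithful $\mathbb F_p\mathrm{GL}(V)$-module, then $(V\times W)\rtimes\mathrm{GL}(V)$ has two $p$-blocks and $C=V\times W$.

Classically, the number of blocks is at most the number of $p$-regular classes that centralize $\OO_p(G)$. There is a real version for $p=2$; see \cite{GM00}. Our theorems reverse these inequalities, up to a function, whenever $L=1$. This includes all $p$-solvable groups.

\begin{maincor}\label{C}
Let $G$ be a finite group.
\begin{enumerate}[\rm(1)]
\item Suppose that no component of $G$ has type in $\Lie_p\cup\mathcal M_p$. If $G$ has exactly $k$ $p$-blocks and exactly $\kappa$ $p$-regular classes in $\CC_G(\OO_p(G))$, then $k\le\kappa\le c(k,p)$.
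\item Suppose that no component of $G$ has type in $\Lie_2\cup\mathcal R$. If $G$ has exactly $k$ real $2$-blocks and exactly $\kappa$ real $2$-regular classes in $\CC_G(\OO_2(G))$, then $k\le\kappa\le c(k)$.
\end{enumerate}
\end{maincor}

Call $G$ \emph{$p$-reduced} if $\OO_p(G)=1$ and no component of $G$ has type in $\Lie_p\cup\mathcal M_p$. Every $p'$-group is $p$-reduced, so this is the natural class in which to look for an extension of Landau's theorem. The only obstruction turns out to be number-theoretic.

\begin{mainthm}\label{D}
There is a function $c(k,p)$ with the following property. If $G$ is $p$-reduced and has at most $k$ $p$-blocks, then $G$ has at most $c(k,p)$ irreducible Brauer characters, and $|G|_{p'}$ is a product of at most $c(k,p)$ primes $r$, each satisfying $(r-1)_{p'}\le c(k,p)$. Moreover, for a fixed prime $p$ the following are equivalent.
\begin{enumerate}[\rm(i)]
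\item For each $k$, there are only finitely many $p$-reduced groups with at most $k$ $p$-blocks.
\item For each $u\geq1$, there are only finitely many primes of the form $up^a+1$.
\end{enumerate}
\end{mainthm}

For $p=2$ and $u=1$, the primes in (ii) are essentially the Fermat primes.

Finally we return to the question behind \cite{MS}. A non-trivial simple module over an algebraically closed field of characteristic $2$ has \emph{quadratic type} if it carries a non-zero invariant quadratic form. By \cite{MS}, every non-abelian simple group except $M_{22}$ has such a module. Write $\Sol(G)$ for the solvable radical of $G$.

\begin{maincor}\label{E}
If a finite group $G$ has at most $k$ simple modules of quadratic type in characteristic $2$, then $|G:\Sol(G)|$ is bounded in terms of $k$.
\end{maincor}

The same index was bounded in terms of the number of real characters by Hung, Schaeffer Fry, Tong-Viet and Vinroot \cite{HSTV}, and in terms of the number of $p$-regular classes by Moret\'o and Nguyen \cite{MN}. Those two papers are the closest models for our results. Their hypotheses pass to all quotient groups. A bound on the number of blocks does not, since a normal $p$-subgroup can merge many blocks of the quotient. Our main task is therefore to control the $p$-groups lying above $\OO_{p'}(C)$, and we do this through linear groups with few orbits. The proofs use the classification of finite simple groups. We make no attempt to optimize the bounds, and we do not know whether $c(k,p)$ in Theorem \ref{A}(3) can be taken independent of $p$.

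Section 2 collects the facts that we need. Section 3 counts blocks and real blocks, first for simple groups and then along a chief series. Section 4 treats linear groups and proves the main results.

\section{Preliminaries}

All groups are finite. We write $\EE(G)$ for the layer and $\Fs(G)$ for the generalized Fitting subgroup of $G$. Unless we say otherwise, \emph{bounded} means bounded above by a function of $k$ alone.

\subsection{Groups and orbits}

We call a group \emph{almost solvable} if it has a solvable normal subgroup of bounded index and bounded derived length. This property passes to subgroups and quotients. It also passes to extensions: if $M\unlhd G$ and $G/M$ are almost solvable, then $\CC_G(M/\Sol(M))$ has bounded index and meets $M$ in $\Sol(M)$.

Suppose that $D\le\Aut(Q)$ centralizes all factors of a normal series of $Q$ of length $s$. Then $D$ is nilpotent of class at most $s$, and every prime divisor of $|D|$ divides $|Q|$. We refer to this standard fact as \emph{stability}.

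\begin{lem}\label{hall}
Let $K$ be an $\ell$-group whose characteristic abelian subgroups are cyclic. Then $K$ has a characteristic subgroup $K_0$ of index at most $2$ such that $U=\ZZ(K_0)$ is cyclic and $K_0/U$ is elementary abelian of order $\ell^{2a}$ for some $a\ge0$. The faithful absolutely irreducible representations of $K_0$ in characteristic different from $\ell$ have degree $\ell^a$.
\end{lem}
\begin{proof}
By P.~Hall's theorem \cite[III.13.10]{Hu}, $K$ is a central product of an extraspecial or trivial group with a group $R$, where $R$ is cyclic or is a $2$-group of maximal class and order at least $16$. Take $K_0=K$ in the first case and $K_0=\CC_K(\Phi(K))$ in the second. Then $K_0$ is a central product of an extraspecial or trivial group with a cyclic group.
\end{proof}

\begin{lem}\label{ann}
Let $V$ be a finite $\mathbb F_r$-space and $K\unlhd A\le\mathrm{GL}(V)$. Let $W$ be a simple $K$-submodule of $V$, and set $\mathbb F=\End_K(W)$. An $\mathbb F$-subspace of $W$ of dimension $d\ge1$ meets at least $|\mathbb F|^{d-1}/|A:\CC_A(K)|$ orbits of $A$.
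\end{lem}
\begin{proof}
Let $I(v)$ be the annihilator of $v\in V$ in $\mathbb F_r[K]$. If $v,w\in W$ are non-zero and $I(v)=I(w)$, then $vx\mapsto wx$ defines an endomorphism of $W$, so $w\in\mathbb Fv$. Hence the subspace gives at least $|\mathbb F|^{d-1}$ annihilators. Since $I(vg)=I(v)^g$ for $g\in A$, one orbit gives at most $|A:\CC_A(K)|$ of them.
\end{proof}

\subsection{Blocks}

Our references are \cite{NT,Na}. If $Z\unlhd G$ is a $p'$-group or is central, then domination embeds the set of blocks of $G/Z$ in the set of blocks of $G$ \cite[Theorems 9.9, 9.10]{Na}. This embedding commutes with complex conjugation and with automorphisms that stabilize $Z$. If $M\unlhd G$, then every block of $M$ is covered by a block of $G$, and the blocks covered by a given block form one $G$-orbit. The blocks of a $p'$-group are its irreducible characters. Block idempotents are linear combinations of class sums of $p$-regular classes contained in $\CC_G(\OO_p(G))$; see \cite[Corollary 3.8]{Na} and \cite[Ch.~5, \S2]{NT}.

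\begin{thm}[{\cite[Theorem 1]{Ha}, \cite[Theorem 1.1]{MS}}]\label{one}
A non-abelian simple group has only one $p$-block if and only if it lies in $\mathcal M_p$. It has only one real $2$-block if and only if it lies in $\mathcal R$.
\end{thm}

\begin{thm}[{\cite[Theorem 4(i)]{GM21}}]\label{gm}
Let $b$ be a $2$-block of $M\unlhd G$. If $b$ is $G$-conjugate to its complex conjugate, then some real $2$-block of $G$ covers $b$.
\end{thm}

\subsection{Finite groups of Lie type}\label{lie}

Let $S=[\tilde S,\tilde S]$ be simple, where $\tilde S=\mathbf G^F$ and $\mathbf G$ is simple of adjoint type and rank $n$ in characteristic $r$. Let $q=r^f$ be the usual field parameter, with $f$ odd for the Suzuki and Ree groups. Then $|\Aut(S):\tilde S|\le6f$. Let $S^*$ be the finite dual group, which is of simply connected type. We use the following facts; see \cite{DM,BM}.

Each Lusztig series $\mathcal E(\tilde S,s)$ contains a unique semisimple character $\chi_s$, and $\overline{\chi_s}=\chi_{s^{-1}}$. The linear characters $\lambda_z$ of $\tilde S/S$ are indexed by the elements $z\in\ZZ(S^*)$, and $\lambda_z\mathcal E(\tilde S,s)=\mathcal E(\tilde S,sz)$. If $p\ne r$ and characters from $\mathcal E(\tilde S,s)$ and $\mathcal E(\tilde S,s')$ lie in one $p$-block, then the $p'$-parts of $s$ and $s'$ are conjugate in $S^*$ (Brou\'e--Michel).

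By Landazuri and Seitz \cite{LS}, a non-trivial irreducible projective representation of $S$ in characteristic different from $r$ has degree $e\ge\varepsilon_0q^{n/2}$, for an absolute constant $\varepsilon_0>0$. As $\log_2|S|\le4(n\log_2q)^2$, there is an absolute constant $\varepsilon>0$ with
\begin{equation}\label{ls}
e\ge\varepsilon(\log_2|S|)^8.
\end{equation}

\section{Blocks and real blocks}

We start with simple groups. The bound in the next theorem does not depend on $p$.

\begin{thm}\label{simple}
Let $S\notin\Lie_p$ be a non-abelian simple group. Suppose that $\Aut(S)$ has at most $k$ orbits on the $p$-blocks of $S$, or that $p=2$ and it has at most $k$ orbits on the real $2$-blocks. Then $|S|$ is bounded.
\end{thm}
\begin{proof}
We may assume that $S$ is alternating of degree $n\ge7$, or of Lie type in characteristic $r\ne p$.

\medskip\noindent{\bf Alternating groups.}
The blocks of $\mathsf S_n$ correspond to the $p$-cores of size at most $n$ and congruent to $n$ modulo $p$. At most two of them cover a given block of $\mathsf A_n$. If $p=2$, a block of positive weight has a transposition in a defect group. It therefore covers a single block of $\mathsf A_n$, and that block is real because all characters of $\mathsf S_n$ are real. So it suffices to show that the number of these cores tends to infinity with $n$, uniformly in $p$.

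By \cite{GKS}, the $p$-cores correspond to the vectors $(x_0,\dots,x_{p-1})\in\mathbb Z^p$ with sum zero, the size of the core being $\frac p2\sum x_i^2+\sum ix_i$. Thus there is a core of size $pa^2+a$ for each $a\in\mathbb Z$. This settles each fixed $p$.

For large $p$, put $m=n$ if $n<p$, and otherwise choose $m\equiv n\pmod p$ with $p\le m<2p$. Let $8\le a\le\min(m,p/2)$. The partition of $m$ with $\lfloor m/a\rfloor$ parts equal to $a$ and at most one smaller part has all hook lengths at most $a+m/a<p$, so it is a $p$-core. This gives at least $\min(n,p/2)-8$ cores, and uniformity follows.

\medskip\noindent{\bf Groups of Lie type.}
Use the notation of Subsection \ref{lie}. For a real semisimple $p'$-element $s\in S^*$, choose an irreducible constituent $\theta_s$ of $(\chi_s)_S$, and let $b_s$ be its block.

If $p=2$, we can choose $\theta_s$ real. Indeed, the number of distinct constituents of $(\chi_s)_S$ divides the norm of this restriction, which is the order of the group $\{z:\lambda_z\chi_s=\chi_s\}$. For $z$ in this group, $sz$ is conjugate to $s$, so $z$ has odd order. Thus the real character $\chi_s$ has an odd number of distinct constituents on $S$, and one of them is real.

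Suppose that $b_s$ and $b_{s'}$ are $\tilde S$-conjugate. Then the block of $\chi_{s'}$ covers $b_s$, and so contains a character lying over $\theta_s$. As $\tilde S/S$ is abelian, this character is some $\lambda_z\chi_s$. Hence $s$ and $s'$ have conjugate images in $S^*/\ZZ(S^*)$. Let $\nu$ be the number of classes of $S^*/\ZZ(S^*)$ containing the image of a real semisimple $p'$-element. We have shown that $\nu\le6fk$. It remains to prove that $\nu\geq(q-1)/2304$, and that $\nu\ge(n-1)/14$ if $n\ge9$. These inequalities bound first $q$ and then $n$.

If $S$ is not a Suzuki or Ree group, then $S^*$ contains a long root subgroup $\mathrm{SL}_2(q)$, in which all semisimple elements are real. One of $q\pm1$ has $p'$-part at least $(q-1)/2$. So there are at least $(q-1)/2$ roots of unity $\zeta$ of $p'$-order such that $\mathrm{SL}_2(q)$ has an element with eigenvalues $\zeta^{\pm1}$. On the Lie algebra of the dual algebraic group, the eigenvalues of this element lie in $\{1,\zeta^{\pm1},\zeta^{\pm2}\}$ and include $\zeta^2$. The centre acts trivially there. Hence one class of $S^*/\ZZ(S^*)$ accounts for at most $10$ values of $\zeta$, and $\nu\ge(q-1)/20$.

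If $S$ is a Suzuki or Ree group, then $S^*\cong S$ has two cyclic subgroups of coprime orders consisting of real semisimple elements. They have orders $q-1$ and $q+\sqrt{2q}+1$ in ${}^2B_2(q)\le{}^2F_4(q)$, and orders $(q\pm1)/2$ in $\mathrm{PSL}_2(q)\le{}^2G_2(q)$. One of the two is a $p'$-group. Conjugate elements of a maximal torus are conjugate under the Weyl group, whose order is at most $1152$. So $\nu\ge(q-1)/2304$.

Finally let $n\ge9$, so that $S$ is classical, and put $m=n-1$. Then $S^*$ contains $\mathrm{SL}_m(q)$ or $\mathrm{SU}_m(q)$, and hence contains $\mathsf A_m$ as a group of permutation matrices. For this $\mathsf A_m$, the natural module of $S^*$ is a sum of one or two copies of the permutation module and a trivial module. Choose $\ell\in\{3,5,7\}\smallsetminus\{p,r\}$. For $0\le j<m/(2\ell)$, let $s_j$ be a product of $j$ disjoint $\ell$-cycles. It is real in $\mathsf A_m$. Its fixed space has more than half the dimension of the natural module, and this dimension determines $j$. Since $\ZZ(S^*)$ acts by scalars, the $s_j$ are pairwise non-conjugate modulo $\ZZ(S^*)$. Thus $\nu\ge m/14$.
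\end{proof}

From now on we treat Theorems \ref{A} and \ref{B} together, by working in one of two cases.
\begin{itemize}
\item[]{\bf Case I.} The prime $p$ is arbitrary, $\mathcal X=\mathcal M_p$ and $G_0=G$. Every block, character and Brauer character of a normal subgroup of $G$ is called \emph{admissible}.
\item[]{\bf Case II.} Here $p=2$, $\mathcal X=\mathcal R$ and $G_0=\OO^{2'}(G)$. A block, character or Brauer character of a normal subgroup of $G$ is called \emph{admissible} if it is $G$-conjugate to its complex conjugate.
\end{itemize}
Assume that $G$ has at most $k$ admissible blocks. This assumption passes to quotients by normal $p'$-subgroups. By Theorem \ref{gm}, in both cases,
\begin{equation}\label{cover}
\text{each admissible block of $M\unlhd G$ is covered by an admissible block of $G$.}
\end{equation}
In particular, $G$ has at most $k$ orbits on the admissible blocks of $M$.

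\begin{lem}\label{comp}
At most $k-1$ components of $G$ have type outside $\mathcal X$. Every component of type outside $\Lie_p$ has bounded order.
\end{lem}
\begin{proof}
Write $\EE(G)/\ZZ(\EE(G))=S_1\times\dots\times S_n$, where $S_i\notin\mathcal X$ exactly for $i\le t$. By domination and \eqref{cover}, $G$ has at most $k$ orbits on the blocks (in Case II, the real blocks) of this group. For $i\le t$, Theorem \ref{one} gives a non-principal block $b_i$ of $S_i$, real in Case II. For $0\le j\le t$, take the product of $b_1,\dots,b_j$ with the principal blocks of the other factors. These $t+1$ blocks have different numbers of non-principal factors, so they lie in different orbits. Hence $t\le k-1$.

Now consider the blocks that are principal on all factors other than $S_i$. If two of them are $G$-conjugate, then their $i$-th factors are $\Aut(S_i)$-conjugate. So Theorem \ref{simple} bounds $|S_i|$ if $S_i\notin\Lie_p$. This also bounds the order of the component.
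\end{proof}

Let $N$ be a normal $p'$-subgroup of $G$. Choose a series $N=N_0>\dots>N_s=1$ of normal subgroups of $G$ whose factors $V_i=N_i/N_{i+1}$ are chief factors. Call $V_i$ \emph{active} if it has a non-principal admissible irreducible character. In Case I every factor is active. In Case II every $V_i$ is abelian, by the Feit--Thompson theorem. It is then active exactly when $G/\CC_G(V_i)$ has even order, that is, when $G_0$ acts non-trivially on it.

\begin{lem}\label{chief}
At most $k-1$ of the $V_i$ are active. If $V_i$ is abelian, then $G$ has at most $k$ admissible orbits on $\Irr(V_i)$. Otherwise $|V_i|$ is bounded. If $N\le G_0$, then $N$ is almost solvable.
\end{lem}
\begin{proof}
For each active $V_i$, apply \eqref{cover} in $G/N_{i+1}$ to a non-principal admissible character of $V_i$. We get an admissible block of $G$ whose irreducible characters have $N_{i+1}$, but not $N_i$, in their kernels. These blocks are distinct and non-principal, which proves the first claim. The next two claims follow from \eqref{cover} and Lemma \ref{comp}, applied to $G/N_{i+1}$.

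The last claim is now clear in Case I. In Case II, suppose that $V_i,\dots,V_{j-1}$ are all inactive. By stability, every $2$-element of $G$ centralizes $N_i/N_j$. So $G_0$ centralizes this section, which is therefore abelian. Thus $N$ has derived length at most $2k-1$.
\end{proof}

\section{Proof of the main results}

We first study the groups induced on active factors. In the next three results, $r\ne p$ is a prime, $V\ne0$ is a finite $\mathbb F_r$-space, and $A\le\mathrm{GL}(V)$ is irreducible. In Case I every vector is \emph{admissible}. In Case II a vector $v$ is \emph{admissible} if $-v$ lies in its $A$-orbit. We assume that $A$ has at most $k$ orbits on admissible vectors.

\begin{lem}\label{support}
Suppose that $A$ permutes the non-zero summands of a decomposition $V=W_1\oplus\dots\oplus W_m$. In Case II, suppose also that $A$ has an elementary abelian $2$-subgroup $T$ that fixes no $W_i$ pointwise. Then $m\le4k$.
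\end{lem}
\begin{proof}
The number of non-zero coordinates of a vector is constant on each orbit. This gives $m<k$ in Case I. In Case II, each $W_i$ is fixed pointwise by at most half of the elements of $T$. So some $z\in T$ fails to fix pointwise at least $m/2$ of the summands. These summands form at least $m/4$ orbits of $\langle z\rangle$, and the span of each orbit contains a non-zero vector negated by $z$. The partial sums of these vectors are admissible and have different numbers of non-zero coordinates.
\end{proof}

\begin{lem}\label{prim}
Suppose that $A$ is primitive. Let $K\unlhd A$ be an $\ell$-group, where $\ell\ne r$, and where $\ell=2$ in Case II. Then $K$ has a characteristic cyclic subgroup of bounded index.
\end{lem}
\begin{proof}
We may assume that $K\ne1$. Every normal subgroup of $A$ acts homogeneously on $V$, so every abelian normal subgroup is cyclic. In Case II the involution in $\ZZ(K)$ acts as $-1$. Thus all vectors are admissible in both cases.

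Take $K_0$, $U$ and $a$ from Lemma \ref{hall}. We must bound $e=\ell^a$, and may assume that $e\ge2$. Let $W$ be a simple $K_0$-submodule of $V$ and let $\mathbb F=\End_{K_0}(W)$. Then $W$ is faithful and $\dim_{\mathbb F}W=e$. The $\mathbb F_r$-span of $U$ in $\End(V)$ is a field that embeds in $\mathbb F$, and $A/\CC_A(U)$ acts faithfully on it. So $n=|A:\CC_A(U)|$ satisfies $|\mathbb F|\ge2^n$. The number of automorphisms of $K_0$ that centralize $U$ is at most
\[
|\mathrm{GL}_{2a}(\ell)|\,|\mathrm{Hom}(K_0/U,U)|\le\ell^{4a^2+2a}\le e^{6\log_2e}.
\]
Lemma \ref{ann} now gives
\[
n\,2^{e-1}\le2^{n(e-1)}\le|\mathbb F|^{e-1}\le k\,n\,e^{6\log_2e}.
\]
Hence $e$ is bounded.
\end{proof}

\begin{thm}\label{linear}
Let $K\unlhd A$.
\begin{enumerate}[\rm(1)]
\item If $K$ is a $p$-group, then it has an abelian subgroup $B\unlhd A$ of bounded index such that $B$ has a bounded number of generators and $A/\CC_A(B)$ has an abelian subgroup of bounded index.
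\item If $K$ is a product of components of $A$ of type in $\Lie_p\cup\mathcal X$, then $|K|$ is bounded.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $K\ne1$. Recall that a non-trivial normal subgroup of $A$ fixes no non-zero vector.

(1) Choose a decomposition $V=W_1\oplus\dots\oplus W_m$ permuted by $A$, with $m$ maximal. In Case II take $T=\Omega_1(\ZZ(K))$. By Lemma \ref{support}, $m\le4k$. The stabilizer of $W_1$ induces a primitive irreducible group $H$ on $W_1$. Distinct $H$-orbits lie in distinct $A$-orbits, so $H$ has at most $k$ orbits on its admissible vectors.

Let $A_1$ be the kernel of the action of $A$ on the summands; it has index at most $m!$. The image of $K\cap A_1$ in $H$ is a normal $p$-subgroup. By Lemma \ref{prim} it has a cyclic subgroup $U_1\unlhd H$ of bounded index. Let $U_i\le\mathrm{GL}(W_i)$ be the $A$-conjugates of $U_1$, and let $B$ consist of the elements of $K\cap A_1$ that induce an element of $U_i$ on each $W_i$. Then $B\unlhd A$ has bounded index in $K$ and embeds in $\prod U_i$. Moreover, $A_1$ acts on $B$ through the abelian group $\prod\Aut(U_i)$.

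(2) Let $W_1,\dots,W_m$ be the homogeneous components of $V$ as a $K$-module. We claim that $m\le4k$. In Case II we need a subgroup $T$ as in Lemma \ref{support}. If $|\ZZ(K)|$ is even, take $T=\Omega_1(\OO_2(\ZZ(K)))$. Otherwise let $T$ be generated by one involution from each component of $K$. Some component acts non-trivially on $W_i$, and its kernel there is central of odd order. So $T$ acts non-trivially on $W_i$, and the claim follows.

Let $W$ be a simple $K$-submodule of $W_1$. Put $\mathbb F=\End_K(W)$ and $e=\dim_{\mathbb F}W$. The group $K_1=K/\CC_K(W)$ is a central product of quasi-simple groups, of types $S_1,\dots,S_t$ say. Put $\lambda=\sum_j\log_2|S_j|$. Every component of $K$ acts non-trivially on some $W_i$, and the $W_i$ are $A$-conjugate. Hence $|K/\ZZ(K)|\le2^{m\lambda}$. A group of order at most $2^x$ has at most $2^{x^2}$ automorphisms, and $K$ is perfect, so
\[
|A:\CC_A(K)|\le|\Aut(K/\ZZ(K))|\le2^{m^2\lambda^2}.
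\]

Next we show that $W$ has an $\mathbb F$-subspace of dimension at least $e/\lambda$ consisting of admissible vectors. We may take $W$ itself in Case I, and also in Case II if $K_1$ has a central involution. Otherwise let $z$ be an involution in a component $J$ of $K_1$. It is not central, so $J$ is generated by at most $\lambda$ conjugates of $z$. Since $W=[W,J]$, the $(-1)$-eigenspace $[W,z]$ has dimension at least $e/\lambda$. Lemma \ref{ann} therefore gives
\begin{equation}\label{upper}
2^{e/\lambda-1}\le k\,2^{m^2\lambda^2}.
\end{equation}

Over $\overline{\mathbb F}$, the absolutely irreducible $\mathbb FK_1$-module $W$ is a tensor product of non-trivial irreducible modules for the $t$ components. So $e\ge2^t$. Let $\mu=\max_j\log_2|S_j|$. As $r\ne p$ and $\mathcal X$ is finite, \eqref{ls} gives $e\ge\varepsilon\mu^8$, after decreasing $\varepsilon$ if necessary. Thus
\[
e^2\ge\varepsilon\,2^t\mu^8\ge\varepsilon'(t\mu)^8\ge\varepsilon'\lambda^8
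\]
for an absolute constant $\varepsilon'>0$. With \eqref{upper}, this bounds $\lambda$. So $|K/\ZZ(K)|$ is bounded, and hence so is the order of the perfect group $K$.
\end{proof}

We can now prove the two structure theorems.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Part (1) is Lemma \ref{comp}. In both cases $C=\CC_{G_0}(\OO_p(G)L)$ is normal in $G$. By its definition, $\OO_p(C)\le\ZZ(C)$ and $C$ has no component of type in $\Lie_p\cup\mathcal X$.

Set $N=\OO_{p'}(C)$, and use the series $(N_i)$ of Lemma \ref{chief}. Let $A_i$ be the image of $G$ in $\Out(V_i)$; it is a quotient of $G/N_i$. If $V_i$ is inactive, then $C$ has trivial image in $A_i$. If $V_i$ is non-abelian, then $|A_i|$ is bounded. For each remaining $i$, Theorem \ref{linear} applies to the faithful irreducible action of $A_i$ on $\Irr(V_i)$. We shall use the following remark.
\begin{itemize}
\item[($*$)] If $X/N_i\le C/N_i$ has trivial image in $A_i$, then $Y=\CC_{X/N_{i+1}}(V_i)$ is a central extension of $X/N_i$ by the $p'$-group $\ZZ(V_i)$. If $X$ is normal or subnormal in $C$, then so is $Y$ in $C/N_{i+1}$.
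\end{itemize}
Write $\overline C=C/N$, $Q=\OO_p(\overline C)$ and $E=\EE(\overline C)$. Then $\Fs(\overline C)=QE$, and the centre of this group is a $p$-group.

\medskip\noindent{\bf Claim 1.} $|E|$ is bounded.

By Lemma \ref{comp} for $G/N$, the components of $\overline C$ of type outside $\Lie_p\cup\mathcal X$ are bounded in number and in order. Consider a component of type in $\Lie_p\cup\mathcal X$. If its image in $A_0$ is trivial, then by ($*$) it is the image of a component of $C/N_1$, namely the derived subgroup of $Y$. We continue lifting in this way. The process cannot reach $C/N_s=C$, which has no component of this type. So it stops at a component of some $C/N_i$ whose image in $A_i$ is non-trivial. This image is a component of $A_i$, and $V_i$ is active.

Distinct components commute, so those that stop at the same index $i$ have distinct images in $A_i$. The product of all components of $A_i$ of type in $\Lie_p\cup\mathcal X$ has bounded order; for abelian $V_i$ this is Theorem \ref{linear}(2). There are at most $k-1$ active factors. Hence $|E/\ZZ(E)|$ is bounded, and so is $|E|$.

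\medskip\noindent{\bf Claim 2.} $Q$ has a $G$-invariant series of bounded length whose first non-trivial term may be central in $\overline C$, and each of whose other factors has a bounded number of generators and has an almost solvable group of automorphisms induced on it by $G$.

Let $P_i=\OO_p(C/N_i)$. The natural map embeds $P_{i+1}$ in $P_i$. Since $P_{i+1}$ centralizes $V_i$, its image lies in the kernel of $P_i\to A_i$. Conversely, apply ($*$) to this kernel. Then $Y$ is the direct product of $\ZZ(V_i)$ and a $p$-group, and this $p$-group lies in $P_{i+1}$. So the image of $P_{i+1}$ is exactly the kernel.

We thus have a $G$-invariant series $P_s\le\dots\le P_0=Q$, in which $P_s=\OO_p(C)$ is central in $\overline C$. Each $P_i/P_{i+1}$ is $G$-isomorphic to a normal $p$-subgroup of $A_i$. It is trivial if $V_i$ is inactive, and of bounded order if $V_i$ is non-abelian. For the other factors we insert the subgroup $B$ of Theorem \ref{linear}(1). This proves the claim.

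\medskip
Let $D$ be the subgroup of $\overline C$ that centralizes $E$ and all factors of the series in Claim 2. By the two claims, $\overline C/D$ is almost solvable. By stability, $D/\CC_D(Q)$ is nilpotent of bounded class. Also $\CC_D(Q)$ centralizes $\Fs(\overline C)$, so it is abelian. Hence $\overline C$ is almost solvable. So is $N$, by Lemma \ref{chief}, and part (2) follows.

Let $D_1$ be the subgroup of $\overline C$ that centralizes $E$ and the Frattini quotients of all factors of the series. Its index is bounded in terms of $k$ and $p$. A $p'$-element of $D_1$ centralizes every factor, and hence centralizes $Q$. It therefore lies in $\ZZ(\Fs(\overline C))$ and is trivial. So $D_1\le Q$, and $R=\OO_{p',p}(C)$ has index in $C$ bounded in terms of $k$ and $p$.

By \eqref{cover}, $G$ has at most $k$ admissible orbits on $\Irr(N)$. Each character in $\Irr(N)$ lies under a unique member of $\IBr(R)$, by Green's theorem \cite[Theorem 8.11]{Na}, and hence under at most $|C:R|$ members of $\IBr(C)$. An admissible orbit on $\IBr(C)$ lies over an admissible orbit on $\Irr(N)$. So $G$ has at most $k|C:R|$ admissible orbits on $\IBr(C)$.

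In Case I, Brauer's permutation lemma identifies this number of orbits with the number of $p$-regular classes of $G$ in $C$. In Case II, apply the lemma both to $G$ and to $G\times\langle\tau\rangle$, where $\tau$ conjugates characters and inverts classes. This identifies it with the number of real $2$-regular classes of $G$ in $C$, and completes the proof of part (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Here $L=1$, and every real element of $G$ lies in $\OO^{2'}(G)$. So the upper bounds follow from part (3) of Theorems \ref{A} and \ref{B}.

The lower bounds are known, and we recall why. In (1), the $k$ block idempotents are linearly independent and lie in the span of the $\kappa$ class sums. In (2), work in characteristic $2$ and let $z=\sum c_Be_B$ be a linear combination of real block idempotents. If $z$ has coefficient zero on every real class, then $z=y+y^\circ$, where $y$ is central and $\circ$ is induced by inversion. The central character of a real block $B$ takes the same value on $y$ and $y^\circ$, so $c_B=0$. Thus the real block idempotents remain independent after projection onto the span of the $\kappa$ real class sums.
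\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
In this proof, \emph{bounded} means bounded in terms of $k$ and $p$, and $c_1,c_2,\dots$ are such bounds. We are in Case I with $C=G$. Put $N=\OO_{p'}(G)$. By Theorem \ref{A}, $G$ is almost solvable, and both $|\IBr(G)|$ and $|G:N|_{p'}$ are bounded. By \eqref{cover} and Brauer's permutation lemma, $N$ contains at most $k$ classes of $G$.

In view of Lemma \ref{chief}, it remains to consider an abelian chief factor $V_i$ in $N$, of order a power of the prime $r$. We must bound its dimension and $(r-1)_{p'}$. Write $\Irr(V_i)=W_1\oplus\dots\oplus W_m$, where $G$ permutes the summands and $m$ is maximal. Then $m<k$. The stabilizer $G_1$ of $W_1$ induces a primitive group $H$ on $W_1$ with at most $k$ orbits.

As $H$ is almost solvable, $|\EE(H)|$ is bounded. Also $\OO_r(H)=1$. For each prime $\ell\ne r$, Lemma \ref{prim} gives a characteristic cyclic subgroup of $\OO_\ell(H)$ of bounded index. This index is a power of $\ell$, so it is $1$ for all but boundedly many $\ell$. The product $U$ of these cyclic subgroups is therefore a cyclic normal subgroup of $H$, of bounded index in $\Fs(H)$.

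Let $H_0=\CC_H(U)$ and $F_0=\Fs(H_0)$. Then $U$ is central of bounded index in $F_0$. The group $H_0/\ZZ(F_0)$ embeds in the group of automorphisms of $F_0$ that centralize $U$, whose order is at most $|\Aut(F_0/U)|\,|\mathrm{Hom}(F_0/U,U)|$. Hence $|H_0:U|$ is bounded. The span of $U$ in $\End(W_1)$ is a field, of order $r^n$ say. Then $|U|$ divides $r^n-1$ and $|H:H_0|\le n$, so $|H|\le c_1n|U|$.

Let $M$ be the image of $N\cap G_1$ in $H$. Since $|G:G_1|=m$, the group $M$ contains at most $km$ classes of $H$. The $H$-classes in $U$ have size at most $n$, so $|U\cap M|\le kmn$. Since $|H:M|_{p'}\le|G:N|_{p'}$, we get $|U|_{p'}\le c_2n$. With $d=\dim W_1\ge n$, it follows that
\begin{equation}\label{fermat}
r^d\le k|H|\le c_3n^2(r^n-1)_p.
\end{equation}
The standard formula for the $p$-part of $r^n-1$ gives $(r^n-1)_p\le nr^p$. Hence $r^{d-p}\le c_3d^3$, and $d$ is bounded. So $V_i$ has bounded dimension $md$. Now \eqref{fermat} bounds $(r^n-1)_{p'}$, and hence its divisor $(r-1)_{p'}$. This proves the first assertion.

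Assume (ii). Then $|G|_{p'}$ is bounded. The Fitting subgroup of $G$ is a $p'$-group, and $|\EE(G)|$ is bounded because $G$ is almost solvable. So $|\Fs(G)|$ is bounded, and therefore so is $|G|$. This gives (i). Conversely, if $r=up^a+1$ is prime and $a\ge1$, then the Frobenius group $\mathsf C_r\rtimes\mathsf C_{p^a}$ is $p$-reduced and has exactly $u+1$ $p$-blocks. So (i) implies (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
We may assume that $\Sol(G)=1$. It then suffices to bound the order of the socle $M=S_1\times\dots\times S_t$. By \cite[Theorems 1 and 3]{GM21}, a non-trivial self-dual simple $M$-module lies under a self-dual simple $G$-module, and the latter has quadratic type if the former does. So $G$ has at most $k$ orbits on the simple $M$-modules of quadratic type.

We use two facts from \cite{SW}. A tensor product of two or more non-trivial self-dual simple modules carries a non-degenerate invariant quadratic form. A self-dual simple module outside the principal block has quadratic type, because the obstruction lies in a first cohomology group that vanishes.

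By the Baer--Suzuki theorem, each $S_i$ has a non-trivial real element of odd order, and hence a non-trivial self-dual simple module. The tensor products of the first $j$ of these, for $2\le j\le t$, lie in different orbits. So $t\le k+1$.

Fix $S=S_i$. Then $\Aut(S)$ has at most $k$ orbits on the simple $S$-modules of quadratic type. Every real $2$-block contains a self-dual simple module (see \cite[Lemma 5]{GM21}). So Theorem \ref{simple} bounds $|S|$ if $S\notin\Lie_2$.

Let $S\in\Lie_2$ have rank $n$ and field parameter $q=2^f$. Diagonal automorphisms fix all simple modules, so at most $6fk$ of these have quadratic type. By Steinberg's tensor product theorem, $S$ has a non-trivial self-dual simple module such that distinct sets of its first $f$ Frobenius twists have simple, non-isomorphic tensor products. Hence $2^f-f-1\le6fk$, and $f$ is bounded.

Finally let $S$ be classical. By Korhonen \cite{Ko}, the following modules have quadratic type whenever $j$ is not a power of $2$: the modules $L(\omega_j+\omega_{n+1-j})$ in type $A_n$, for $j\le n/2$, and the modules $L(\omega_j)$ in types $C_n$ and $D_n$, for $j\le n-2$. Their highest weights are $2$-restricted, so they give distinct simple $S$-modules. This bounds $n$.
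\end{proof}

\end{document}
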